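\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Extremes over all minors]{EXTREMES OF LINEAR EIGENVALUE STATISTICS OVER ALL MINORS OF A SAMPLE COVARIANCE MATRIX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear eigenvalue statistics of all minors of a sample covariance matrix at once. We prove that these exponentially many statistics have the same maxima and free energies, to leading order, as Gaussian variables with the same covariance. Consequently, the largest excess of a smooth statistic over all subsamples of a given proportion is of order $\sqrt N$. Its limit is the ground state energy of a mixed $p$-spin glass and is given by the Parisi formula. For the eigenvalue counting function and Gaussian entries the order is $\sqrt{N\log N}$, and we find the sharp constant.
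\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $M\times N$ matrix with i.i.d.\ centered entries, whose columns we regard as $N$ samples of an $M$-dimensional observation. If $M$ and $N$ are comparable and $f$ is smooth, then the linear statistic $\Tr f(X^TX)$ has a mean of order $N$ and Gaussian fluctuations of order one \cite{BS,LP}.

The statistics of different minors of one matrix are correlated. Borodin \cite{Bor} for Wigner matrices, and Dumitriu and Paquette \cite{DP} for sample covariance matrices, showed that finitely many of them are jointly Gaussian in the limit, and related them to the Gaussian free field. Following \cite{ES}, Cipolloni and Erd\H{o}s \cite{CE} found the derivative of this field: deleting one given sample produces a Gaussian fluctuation of variance $V_f/N$. They read this as a stability property of linear statistics under a change of the data. Later work has treated rough test functions for a single matrix \cite{LS} and nested non-Hermitian minors \cite{CEK}.

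These results concern minors that are fixed in advance. The corresponding stability question for samples chosen \emph{after seeing the data} is how large $\Tr f$ can be made by selecting a subsample. For $f=\log$, the maximum is the $D$-optimal design problem \cite{Puk}, and the minimum defines the minimum covariance determinant estimator \cite{Rou}. For entries with good concentration properties, \cite{GZ} and a union bound show that the excess is $O(\sqrt N)$. To our knowledge its asymptotic value was not known for any non-affine $f$. Earlier work on extremes over all principal minors concerns the extreme eigenvalues \cite{CJL,DJPY}. A central limit theorem does not help here, since the maximum is determined by events of probability $e^{-cN}$ and by their correlations.

In this paper we answer this question. We first show that the Gaussian description of \cite{DP} gives the correct maximum and free energy over \emph{any} family of minors, under the moment assumptions of \cite{CE}. For subsamples of a fixed proportion the Gaussian field is a mixed $p$-spin glass, with $p$-spin coefficient read off from the $p$-th Chebyshev coefficient of $f$. The maximum is therefore given by the Parisi formula \cite{Gue,Tal,Pan}. The variance $V_f$ of \cite{CE} reappears when the deleted proportion tends to zero. We then treat the eigenvalue counting function for Gaussian entries. For one matrix its maximal deviation is of order $\log N$ (see \cite{BLZ} for Wigner matrices). Over all subsamples it is of order $\sqrt{N\log N}$, with the constant of Derrida's random energy model \cite{Der}.

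A $p$-spin glass has $N^p$ independent couplings, while here only $MN$ random variables are available. The proofs work because we compare covariances rather than couplings. We interpolate smoothed maxima using a random covariance kernel $\Gamma$, an idea from \cite{Cha05,NPV}, and for general entries we use a resampling identity of the type introduced in \cite{Cha08}. The main new point is that $\Gamma$ concentrates so strongly that it is deterministic for all pairs of minors simultaneously. The counting function requires this down to the spectral scale $N^{-1/2}$. There we construct $\Gamma$ by inverting the loop equation, as in \cite{Joh,LLW}, and use the moment method of \cite{BMP} with moments of order $N$.

\section*{Notation}
We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the data fixed in the theorems but not on $N$ or on the minor. The norms $\|\cdot\|$, $\|\cdot\|_{\HS}$, $\|\cdot\|_p$ and $\|\cdot\|_{L^p}$ are the operator, Hilbert--Schmidt, $\ell^p$ and $L^p(\mathbb P)$ norms. The pairing $\langle u,v\rangle=\sum_eu_ev_e$ is bilinear. We set $\Ent(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.

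\section{Main Results}

Let $x_{i\mu}$, $i\le M$, $\mu\le N$, be i.i.d.\ real random variables with an $N$-independent law such that
\begin{equation}\label{mom}
\E x_{i\mu}=0,\qquad \E x_{i\mu}^2=1,\qquad \E|x_{i\mu}|^p<\infty\ \text{ for all }p.
\end{equation}
Put $\sigma_4:=\E x_{i\mu}^4$ and $X:=N^{-1/2}(x_{i\mu})$, and assume $\phi_N:=M/N\to\phi\in(0,\infty)$. For a nonempty set of entries of the form $A=I\times S$, let $X_A$ be the corresponding submatrix and $W_A:=X_A^TX_A$. Fix a real $f\in C_c^\infty(\R)$ and define
\[
F_A:=\Tr f(W_A)-\E\Tr f(W_A).
\]
Compact support is no restriction, since $\|W_A\|\le\|X\|^2\le C$ outside an event whose probability decays faster than any power of $N$ \cite{BEKYY}.

Given a nonempty family $\mathcal A$ of such sets and real numbers $(b_A)_{A\in\mathcal A}$, both deterministic, let
\[
\Phi_\theta(v):=\frac1\theta\log\sum_{A\in\mathcal A}e^{\theta(v_A+b_A)},\qquad \Phi_\infty(v):=\max_{A\in\mathcal A}(v_A+b_A).
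\]

\begin{theorem}\label{gauss}
Assume \eqref{mom}, and let $(Z_A)$ be a centered Gaussian vector with the same covariance as $(F_A)$. For any $\epsilon>0$ and $N\ge N_0(\epsilon)$, uniformly in $\mathcal A$, $(b_A)$ and $\theta\ge1$,
\begin{align}
|\E\Phi_\theta(F)-\E\Phi_\theta(Z)|&\le N^\epsilon\Big(\frac{\theta}{\sqrt N}+\frac{\theta^2}{N}\Big),\label{g1}\\
|\E\Phi_\infty(F)-\E\Phi_\infty(Z)|&\le N^{1/3+\epsilon}.\label{g2}
\end{align}
Moreover, $\Var\Phi_\theta(F)\le N^\epsilon$ for $1\le\theta\le\infty$.
\end{theorem}

We now keep all rows and select columns. Let $\alpha_N:=n/N\to\alpha\in(0,1)$, let $\cS$ be the set of all $n$-element subsets of $\{1,\dots,N\}$, and write $X_S,W_S,F_S$ for $S\in\cS$. Define
\begin{equation}\label{xi}
\begin{split}
a_k&:=\frac2\pi\int_0^\pi f\big(\phi+\alpha+2\sqrt{\phi\alpha}\cos t\big)\cos kt\,dt,\\
\xi(q)&:=\frac{\sigma_4-1}{4}\,a_1^2\,q+\frac12\sum_{k\ge2}k\,a_k^2\,q^k .
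\end{split}
\end{equation}
To state the Parisi formula, take $r\ge0$, $h\in\R$ and sequences
\[
0\le q_0\le\dots\le q_r,\qquad 0=\zeta_0<\zeta_1<\dots<\zeta_{r+1}=1.
\]
Let $g_0,\dots,g_r$ be independent centered Gaussians with $\Var(g_0+\dots+g_l)=s_l:=\xi'(q_l)/\alpha$. Set
\[
Y_r:=\log\big(1+e^{h+g_0+\dots+g_r-s_r/2}\big),\qquad Y_{l-1}:=\zeta_l^{-1}\log\E_{g_l}e^{\zeta_lY_l}\quad(1\le l\le r),
\]
\[
\cP_\xi(h,q,\zeta):=\E Y_0+\frac12\sum_{l=0}^r(\zeta_{l+1}-\zeta_l)\big(q_l\xi'(q_l)-\xi(q_l)\big).
\]
Finally, with the first infimum over all $r,h,q,\zeta$ such that $q_r\le1$, define
\begin{equation}\label{parisi}
\cP(\xi):=\frac{\xi(1)}2+\inf\big\{\cP_\xi(h,q,\zeta)-\alpha h\big\},\qquad
\mathcal E(\xi):=\inf_{\beta>0}\frac{\cP(\beta^2\xi)}{\beta}.
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{main}
Assume \eqref{mom}. Then, in $L^2$,
\[
\frac1{\sqrt N}\max_{S\in\cS}F_S\to\mathcal E(\xi),\qquad \frac1{\sqrt N}\min_{S\in\cS}F_S\to-\mathcal E(\xi),
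\]
and for every $\beta>0$,
\[
\frac1N\log\sum_{S\in\cS}e^{\beta\sqrt NF_S}\to\cP(\beta^2\xi).
\]
\end{theorem}

\begin{remark}\label{bounds}
Let $\mathfrak g(\alpha)$ be the standard Gaussian density at its $\alpha$-quantile. We will see that
\begin{equation}\label{twosided}
\mathfrak g(\alpha)\sqrt{\xi'(\alpha)/\alpha}\le\mathcal E(\xi)\le\sqrt{2\Ent(\alpha)\,(\xi(1)-\xi(\alpha))}.
\end{equation}
Thus $\mathcal E(\xi)>0$ unless $\xi\equiv0$. At $\alpha=1$ the number $\xi'(1)$ is the variance $V_f$ of \cite{CE}, after adjusting the normalization of $X$. If $V_f>0$, then both bounds in \eqref{twosided} are asymptotic to $\delta\sqrt{2V_f\log(1/\delta)}$ as the deleted proportion $\delta=1-\alpha$ tends to zero.
\end{remark}

\begin{corollary}\label{det}
Let the entries be Gaussian, $y_N:=M/n\to y<1$, and $\Sigma_S:=\frac Nn X_SX_S^T$. Then the maximum and the minimum of $\log\det\Sigma_S$ over $S\in\cS$ are, in probability,
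\[
M\Big(\frac{y_N-1}{y_N}\log(1-y_N)-1\Big)\pm\sqrt N\,\mathcal E(\xi)+o(\sqrt N),\qquad \xi(q)=-2\log(1-yq).
\]
\end{corollary}

For an indicator function the series \eqref{xi} diverges at $q=1$, and the order of the maximum changes. Let $\mathcal N_S(E)$ be the number of eigenvalues of $W_S$ in $(-\infty,E]$. The Marchenko--Pastur law, normalized to have mass $\alpha_N$, is
\[
\rho(dx):=\frac{\sqrt{[(x-\gamma_-)(\gamma_+-x)]_+}}{2\pi x}\,dx+(\alpha_N-\phi_N)_+\delta_0(dx),\qquad \gamma_\pm:=(\sqrt{\phi_N}\pm\sqrt{\alpha_N})^2 .
\]

\begin{theorem}\label{count}
Let the entries be Gaussian, and fix $E$ with $(\sqrt\phi-\sqrt\alpha)^2<E<(\sqrt\phi+\sqrt\alpha)^2$. For either sign, in probability,
\[
\frac{1}{\sqrt{N\log N}}\max_{S\in\cS}\ \pm\Big(\mathcal N_S(E)-N\rho\big((-\infty,E]\big)\Big)\to\frac{\sqrt{\Ent(\alpha)}}{\pi}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{gauss} and \ref{main} include discrete entries. We prove Theorem \ref{count} only in the Gaussian case. If rows are selected too, Theorem \ref{gauss} still reduces the problem to a Gaussian one, but we do not evaluate the resulting two-species spin glass.
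\end{remark}

\section{Preliminaries}

Let $Y$ be a function of independent variables indexed by $e$. Write $Y^e$ for its value when the $e$-th variable is replaced by an independent copy, and $\E'$ for the expectation over the copies. We use the Efron--Stein inequality $\Var Y\le\sum_e\E(Y-Y^e)_+^2$ and its moment version \cite[Theorem 2]{BBLM}: for $p\ge2$,
\begin{equation}\label{bblm}
\|(Y-\E Y)_+\|_{L^p}\le2\sqrt p\,\Big\|\Big(\sum_e\E'(Y-Y^e)_+^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
Moments of order $N$ control exponentially large families, because
\begin{equation}\label{union}
\E\max_{j\le e^{CN}}|Y_j|\le e^C\max_j\|Y_j\|_{L^N}.
\end{equation}

From now on $e=(i,\mu)$ labels a matrix entry and $\partial_e:=\partial/\partial x_e$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{stab}
Uniformly in $A$ the following hold.

\emph{(i)} For each $k$ we have $|\partial_e^kF_A|\lesssim N^{-k/2}$. Under \eqref{mom}, $\Var F_A\lesssim\|f\|_{C^4}^2$ for $f$ supported in a fixed interval.

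\emph{(ii)} Suppose instead that the entries are i.i.d.\ with $|x_e|\le L$, where $L\ge1$. Let $v$ be either of the vectors $v_A^{(1)}:=(\partial_eF_A)_e$ and $v_A^{(2)}:=(\partial_e^2F_A)_e$. For all values of the entries and their copies, and for every vector $u$,
\begin{equation}\label{s1}
\|v\|_2\lesssim1,\qquad \|v-v^e\|_2\lesssim\frac LN,\qquad \sum_e|\langle u,v-v^e\rangle|^2\lesssim\frac{L^6}{N^2}\|u\|_2^2 .
\end{equation}
Moreover,
\begin{equation}\label{s2}
\big\|\,\|v\|_4\,\big\|_{L^{2N}}\lesssim L^3N^{-1/2}.
\end{equation}
\end{lemma}

We need the limiting covariance of two subsamples:
\begin{equation}\label{cov}
\max_{S,T\in\cS}\big|\Cov(F_S,F_T)-\xi(|S\cap T|/n)\big|\to0 .
\end{equation}
For polynomial $f$ this is the covariance formula of \cite{DP} in the Chebyshev basis. It can also be read off from the moment expansion. A leading pair of closed walks shares either one edge or a cycle through $k\ge2$ columns. Compared with $S=T$, it therefore carries a factor $q$ or $q^k$, where $q=|S\cap T|/n$. The $k$-th contribution is the square of a linear functional of $f$ that vanishes on polynomials of degree less than $k$, and this identifies it with the $k$-th term of the one-matrix variance $\xi(1)$ from \cite{LP}. For smooth $f$, \eqref{cov} follows by polynomial approximation in $C^4$, the bound on $\|X\|$, and Lemma \ref{stab}(i).

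Finally we state the form of the Parisi formula that we use. It is the case of scalar spins with values in $\{0,1\}$ of \cite[Theorem 1.1]{CM}, which builds on \cite{Gue,Tal,Pan}. Write $|\sigma|:=\sum_\mu\sigma_\mu$.

\begin{theorem}[\cite{CM}]\label{cm}
Let $\xi$ be a polynomial with nonnegative coefficients and $\xi(0)=0$. Let $H$ be a centered Gaussian field on $\{0,1\}^N$ with covariance $N\xi(\langle\sigma,\sigma'\rangle/\alpha N)$. For every $h\in\R$,
\[
\lim_{N\to\infty}\frac1N\E\log\sum_\sigma e^{H(\sigma)-\frac N2\xi(|\sigma|/\alpha N)+h|\sigma|}=\Lambda(h):=\inf_{r,q,\zeta}\cP_\xi(h,q,\zeta),
\]
where no upper bound is imposed on $q_r$.
\end{theorem}

\section{Comparison with the Gaussian field}

In this section we prove Theorem \ref{gauss}. Put $L:=N^{\epsilon/13}$ and replace $x_e$ by $x_e\mathbf 1(|x_e|\le L)$. By \eqref{mom} this changes $X$ with probability smaller than any power of $N$. Since $|F_A|\lesssim N$, it changes $\E\Phi_\theta(F)$, $\Var\Phi_\theta(F)$ and all covariances by less than any power of $N$. We thus assume $|x_e|\le L$, and keep $C(A,B):=\E Z_AZ_B$ unchanged.

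\subsection{Interpolation}
Let $x'$ be an independent copy of $x$, and put $\Delta_eF:=F-F^e$. For $0\le\tau\le1$, let $y$ be obtained from $x$ by keeping each entry with probability $\tau$ and redrawing it otherwise. Let $\E_\tau$ be the expectation over $y$ given $x$, and let $y^{e\leftarrow s}$ be $y$ with its $e$-th entry set to $s$. Define
\[
\cD_eF:=\int_0^1\E_\tau\big[F(y^{e\leftarrow x_e})-F(y^{e\leftarrow x_e'})\big]d\tau .
\]
On the component of the Hoeffding decomposition indexed by a nonempty set $U$ of entries we have $\cD_e=\Delta_e/|U|$. Hence, for bounded $F$ and $G$,
\begin{equation}\label{covid}
\Cov(G,F)=\frac12\sum_e\E[\Delta_eG\,\cD_eF].
\end{equation}
We set
\[
\Gamma(A,B):=\frac12\sum_e\E'[\Delta_eF_A\,\cD_eF_B],\qquad
\Theta:=\E\max_A\sum_e\E'\big(|\Delta_eF_A|^3+|\cD_eF_A|^3\big).
\]
By \eqref{covid}, $\E\Gamma(A,B)=\Cov(F_A,F_B)$.

\begin{lemma}\label{interp}
We have $|\E\Phi_\theta(F)-\E\Phi_\theta(Z)|\lesssim\theta\,\E\max_{A,B}|\Gamma(A,B)-C(A,B)|+\theta^2\Theta$.
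\end{lemma}

\begin{proof}
Take $Z$ independent of everything else and put $\varphi(t):=\E\Phi_\theta(\sqrt tF+\sqrt{1-t}Z)$. Let $w_B$ be the probability weights proportional to $\exp\theta(\sqrt tF_B+\sqrt{1-t}Z_B+b_B)$. Then
\begin{equation}\label{der}
\varphi'(t)=\frac12\E\sum_Bw_B\Big(\frac{F_B}{\sqrt t}-\frac{Z_B}{\sqrt{1-t}}\Big).
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{gibp}
\E\sum_Bw_BZ_B=\theta\sqrt{1-t}\;\E\sum_{A,B}w_Aw_B\big(C(B,B)-C(A,B)\big),
\end{equation}
and \eqref{covid} gives $\E\sum_Bw_BF_B=\frac12\sum_e\E\sum_B(w_B-w_B^e)\cD_eF_B$.

Fix $e$ and write $a_B:=\theta\sqrt t\,\Delta_eF_B$, $d_B:=\cD_eF_B$ and $\bar a:=\sum_Bw_Ba_B$. Then $u_B:=\log(w_B^e/w_B)=\psi-a_B$, where $\psi$ does not depend on $B$. By Jensen's inequality, $\sum_Bw_B^ea_B\le\psi\le\bar a$. With $\nu:=w+w^e$ it follows that $\|u\|_{L^3(\nu)}\lesssim\|a\|_{L^3(\nu)}$. The numbers $r_B:=w_B^e-w_B-w_Bu_B$ satisfy
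\[
0\le r_B\le\tfrac12\nu_Bu_B^2,\qquad \sum_Br_B=\bar a-\psi.
\]
Therefore $w_B-w_B^e=w_B(a_B-\bar a)+w_B\sum_Ar_A-r_B$. By the H\"older and Young inequalities,
\[
\sum_B(w_B-w_B^e)d_B=\sum_Bw_B(a_B-\bar a)d_B+O\Big(\theta^2t\sum_B\nu_B\big(|\Delta_eF_B|^3+|\cD_eF_B|^3\big)\Big).
\]
Exchanging $x_e$ with $x_e'$ exchanges $w$ with $w^e$ and preserves $|\Delta_eF_B|$ and $|\cD_eF_B|$. So in expectation we may replace $\nu$ by $2w$, which depends on neither $e$ nor $x'$. Summing over $e$, we obtain
\[
\E\sum_Bw_BF_B=\theta\sqrt t\;\E\sum_{A,B}w_Aw_B\big(\Gamma(B,B)-\Gamma(A,B)\big)+O(\theta^2t\,\Theta).
\]
Insert this and \eqref{gibp} into \eqref{der}, and integrate over $t$.
\end{proof}

\subsection{Concentration of the kernel}
By Taylor's formula and Lemma \ref{stab}(i),
\begin{equation}\label{taylor}
F_A(y^{e\leftarrow x_e})-F_A(y^{e\leftarrow x_e'})=p_1v^{(1)}_{A,e}(y)+p_2v^{(2)}_{A,e}(y)+O(L^3N^{-3/2}),
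\end{equation}
where $p_1=x_e-x_e'$ and $p_2=\frac12[(x_e-y_e)^2-(x_e'-y_e)^2]$ are $O(L^2)$. For $y=x$ this is an expansion of $\Delta_eF_A$. Note that $y$ has the same law as $x$, and that $\|v\|_3^3\le\|v\|_2\|v\|_4^2$. There are at most $2^{M+N}$ minors, so \eqref{union}, \eqref{s1} and \eqref{s2} give
\begin{equation}\label{Theta}
\Theta\lesssim L^{12}/N .
\end{equation}

The remainders in \eqref{taylor} form a vector of $\ell^2$ norm $O(L^3N^{-1/2})$. Hence, up to a deterministic error $O(L^6N^{-1/2})$, $\Gamma(A,B)$ is a sum of four terms $\int_0^1\E_\tau\Psi\,d\tau$ with
\[
\Psi=\sum_eQ_ev_e\tilde v_e,\qquad v=v_A^{(j)}(x),\quad \tilde v=v_B^{(k)}(y),\quad j,k\in\{1,2\}.
\]
Here $Q_e=Q(x_e,y_e)$ for a deterministic function $Q$ bounded by $CL^4$.

For fixed $\tau$ the pairs $(x_e,y_e)$ are independent. If we resample one of them, then, with products of vectors taken entrywise,
\[
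\Psi-\Psi^e=\langle Q\tilde v,v-v^e\rangle+\langle Qv,\tilde v-\tilde v^e\rangle-\langle Q(v-v^e),\tilde v-\tilde v^e\rangle+(Q_e-Q_e^e)\,v^e_e\,\tilde v^e_e .
\]
We apply the last bound in \eqref{s1} to the first two terms, and the middle bound to the other two. This gives
\[
\sum_e(\Psi-\Psi^e)^2\lesssim L^{14}N^{-2}+L^8\big(\|v\|_4^4+\|\tilde v\|_4^4\big).
\]
By \eqref{s2} and \eqref{bblm} with $p=N$, applied to $\pm\Psi$, we get $\|\Psi-\E\Psi\|_{L^N}\lesssim L^{10}N^{-1/2}$. Jensen's inequality and \eqref{union} now yield
\begin{equation}\label{Gamma}
\E\max_{A,B}|\Gamma(A,B)-C(A,B)|\lesssim L^{10}N^{-1/2}.
\end{equation}

Lemma \ref{interp}, \eqref{Theta} and \eqref{Gamma} prove \eqref{g1}. Since $0\le\Phi_\theta-\Phi_\infty\lesssim N/\theta$, the choice $\theta=N^{2/3}$ proves \eqref{g2}. Finally, by convexity, $\Phi_\theta(F)-\Phi_\theta(F^e)\le\sum_Aw_A\Delta_eF_A$ for probability weights $w$ that depend only on $x$. By \eqref{taylor} and \eqref{s1}, $\sum_e(\Delta_eF_A)^2\lesssim L^6$. The Efron--Stein inequality gives the variance bound and completes the proof of Theorem \ref{gauss}. \qed

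\section{Computation of the maximum}

In this section we prove Theorem \ref{main} and its consequences. Let $H_S$, $S\in\cS$, be a centered Gaussian field with covariance $N\xi(|S\cap T|/n)$. By \eqref{der} and \eqref{gibp}, changing the covariance of such a field by at most $\epsilon N$ changes $N^{-1}\E\log\sum_Se^{H_S}$ by at most $\epsilon$.

\begin{lemma}\label{slice}
If $\xi$ is a power series with nonnegative coefficients, $\xi(0)=0$ and $\xi'(1)<\infty$, then $N^{-1}\E\log\sum_{S\in\cS}e^{H_S}\to\cP(\xi)$.
\end{lemma}

\begin{proof}
We first record some derivatives. Put $m_l:=\partial_hY_l\in(0,1)$, and let $\E_*$ be the expectation with density $\prod_{l\ge1}e^{\zeta_l(Y_l-Y_{l-1})}$. Differentiating the recursion and integrating by parts gives
\begin{equation}\label{pder}
\begin{gathered}
\partial_h\E Y_0=\E_*m_l,\qquad 0<\partial_h^2Y_l\le m_l(1-m_l),\\
\partial_{s_l}\E Y_0=-\tfrac12(\zeta_{l+1}-\zeta_l)\E_*m_l^2 .
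\end{gathered}
\end{equation}
The last identity shows that $\cP(\xi)$ is continuous in $\xi$ for the $C^1[0,1]$ norm. We may therefore assume that $\xi$ is a polynomial and use Theorem \ref{cm}.

The function $\Lambda$ is convex, being a limit of convex functions. It is also an infimum of functions with second derivative at most $1/4$. Hence it is $C^1$. Since $\Lambda(h)-\max(h,0)$ is bounded, there is $h_*$ with $\Lambda'(h_*)=\alpha$.

Let $\varphi_j$ be the expression under the limit in Theorem \ref{cm} at $h=0$, with the sum restricted to $|\sigma|=j$. By Gaussian concentration, $\max_j(\varphi_j+hj/N)\to\Lambda(h)$ for every $h$. If $j_N$ is a maximizer for $h=h_*$, then each limit point of $j_N/N$ is a subgradient of $\Lambda$ at $h_*$. Thus $j_N-n=o(N)$.

Map each configuration in one of the slices $|\sigma|=j_N$, $|\sigma|=n$ to a nearest configuration in the other. These maps are $e^{o(N)}$-to-one. The corresponding increments of $H$ have variance $o(N)$, so their expected maximum is $o(N)$. It follows that $\varphi_n-\varphi_{j_N}\to0$, and
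\[
\lim_{N\to\infty}\varphi_n=\Lambda(h_*)-\alpha h_*=\inf_{h,r,q,\zeta}\big\{\cP_\xi(h,q,\zeta)-\alpha h\big\}.
\]
The limit in the lemma is this number plus $\xi(1)/2$.

It remains to see that we may impose $q_r\le1$. For fixed $q,\zeta$, the minimizing $h$ satisfies $\E_*m_l^2\le\E_*m_l=\alpha$. At this $h$, by \eqref{pder},
\[
\partial_{q_l}\cP_\xi=\tfrac12(\zeta_{l+1}-\zeta_l)\,\xi''(q_l)\big(q_l-\alpha^{-1}\E_*m_l^2\big)\ge0\qquad\text{if }q_l\ge1 .
\]
So replacing every $q_l$ by $\min(q_l,t)$, and lowering $t$ to $1$, does not increase the minimum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{gauss} with $\mathcal A=\cS$, $b=0$ and $\theta=\beta\sqrt N$. By \eqref{cov} we may replace $\sqrt NZ_S$ by $H_S$, and Lemma \ref{slice} gives the convergence of the free energy. Since $0\le\Phi_\theta-\Phi_\infty\le\sqrt N/\beta$, the normalized maximum converges to $\lim_{\beta\to\infty}\cP(\beta^2\xi)/\beta$, and this limit equals the infimum in \eqref{parisi}. For the minimum, replace $f$ by $-f$.
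\end{proof}

\begin{proof}[Proof of \eqref{twosided}]
The same argument shows that $\mathcal E(\xi)=\lim N^{-1}\E\max_SH_S$. Subtracting from $H_S$ its average over $\cS$ leaves a Gaussian variable of variance $N(\xi(1)-\xi(\alpha)+o(1))$. The usual bound on the expected maximum of $\binom Nn$ Gaussians gives the upper bound.

For the lower bound, note that $q-\alpha_N$, with $q=|S\cap T|/n$, is a positive semidefinite kernel on $\cS$, and so are its powers. Expand each $q^k$ in these powers. Then $H_S$ has the law of
\[
\sqrt{\xi'(\alpha_N)/\alpha_N}\,\sum_\mu\big(\mathbf 1(\mu\in S)-\alpha_N\big)g_\mu
\]
plus an independent centered field, where the $g_\mu$ are independent standard Gaussians. Dropping the second field does not increase the expected maximum. The first is maximized by the indices of the $n$ largest $g_\mu$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
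By \cite{CD}, the smallest eigenvalue of $X_SX_S^T$ is below $\epsilon^2$ with probability at most $(C\epsilon)^{n-M+1}$. For a small fixed $\epsilon$, with probability tending to one, the spectra of all the matrices $X_SX_S^T$ therefore lie in $[\epsilon^2,C]$. Choose $f\in C_c^\infty(0,\infty)$ equal to $\log$ on this interval. Then $\log\det\Sigma_S=\Tr f(W_S)+M\log(N/n)$ for all $S$. By \cite{BS} and Lemma \ref{stab}(i), the mean of the right-hand side is the stated leading term up to $O(1)$. Finally, $a_k=2(-1)^{k+1}y^{k/2}/k$ and $\sigma_4=3$, so \eqref{xi} gives $\xi(q)=-2\log(1-yq)$.
\end{proof}

\section{Extremes of the counting function}

In this section we prove Theorem \ref{count}. The entries are Gaussian, and we write $\phi,\alpha$ for $\phi_N,\alpha_N$. Let $z=E+iy$ with $0<y\le1$, and put
\[
z_0:=E+i\eta,\qquad \eta:=KN^{-1/2},
\]
where $K$ is a large constant. Implicit constants do not depend on $K$. Let $m(z)$ be the Stieltjes transform of $\rho$, and let $\rho(E)$ be its density at $E$. For a given $S$ define
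\[
R:=(W_S-z)^{-1},\qquad s:=N^{-1}\Tr R,\qquad u:=N(s-m),
\]
\[
\mathcal L(z):=\Tr\log(W_S-z)-N\int\log(x-z)\,\rho(dx).
\]
The function $m$ is a root of $P(s):=zs^2+(z+\alpha-\phi)s+\alpha$. With $D(z):=P'(m(z))$, the explicit formula for $m$ shows that $|m|$, $\Im m$ and $|D|$ are bounded above and below for $0<y\le1$, and that
\begin{equation}\label{mp}
D(z)=2\pi iE\rho(E)+O(y),\qquad \Im(zm)=\pi E\rho(E)+O(y).
\end{equation}

For a smooth matrix-valued function $V$ of $X$, define its divergence by $\mathfrak d(V):=N\langle X,V\rangle-\sum_e\partial V_e/\partial X_e$. Gaussian integration by parts reads
\begin{equation}\label{ibp}
\E[\mathfrak d(V)G]=\E\langle V,\nabla G\rangle,
\end{equation}
where $\nabla$ is the gradient in $X$. Matrices with columns indexed by $S$ are extended by zero. Since $\sum_e\partial(X_SR)_e/\partial X_e=M\Tr R-\Tr(W_SR)\Tr R-\Tr W_SR^2$, we have the loop equation
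\begin{equation}\label{loop}
\mathfrak d(X_SR)=N^2P(s)+\Tr W_SR^2=NDu+zu^2+\Tr W_SR^2 .
\end{equation}

\subsection{A local law for all subsamples}

\begin{lemma}\label{local}
There is an event $\Omega$ with $\mathbb P(\Omega^c)\le e^{-4N}$ on which, for all $S\in\cS$ and $\eta\le y\le1$,
\[
|u(E+iy)|\lesssim\sqrt N/y,\qquad |\Im\mathcal L(E+i)|\lesssim\sqrt N,\qquad \|X\|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Write $P=P(s)$, and test \eqref{loop} against $P^{p-1}\bar P^p$ with $p=3N$. We have
\[
\nabla s=-2X_SR^2/N,\qquad \Tr W_S|R|^2=N\Im(zs)/y,\qquad (1+|s|)^2\lesssim1+|P|.
\]
Hence \eqref{ibp} gives
\[
\E|P|^{2p}\lesssim\frac1{Ny}\E(1+|P|)|P|^{2p-1}+\frac p{(Ny)^2}\E(1+|P|)|P|^{2p-2}.
\]
By H\"older's inequality, $b:=\|P\|_{L^{2p}}$ satisfies $b^2\lesssim(1+b)\big(b/(Ny)+p/(Ny)^2\big)$. As $Ny\ge\sqrt p$, this implies $b\lesssim\sqrt p/(Ny)$.

Now $P=(s-m)(zs-\alpha/m)$, with $\Im(zs)\ge0$ and $\Im(\alpha/m)\le-c$. Thus $|s-m|\lesssim|P|$. By Markov's inequality, the first bound fails for given $S$ and $y$ with probability at most $e^{-6N}$. A union bound over $\cS$ and a net of $N^3$ values of $y$ proves it for all $S$ and $y$.

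The other two bounds follow from Gaussian concentration. Indeed, $\|X\|$ is $1$-Lipschitz in $X$ with bounded mean, and $\Im\mathcal L(E+i)$ is $C\sqrt N$-Lipschitz with mean $O(1)$ by \cite{BS}.
\end{proof}

On $\Omega$ we have $|s|\lesssim1$ for $\eta\le y\le1$. Consequently the eigenvalues $\lambda_j$ of $W_S$ satisfy
\begin{equation}\label{number}
\#\{j:|\lambda_j-E|\le y\}\lesssim Ny\qquad(y\ge\eta).
\end{equation}
In the rest of this section we work with the statistic
\[
F_S:=\int_\eta^1\Re u(E+iy)\,dy=\Im\mathcal L(z_0)-\Im\mathcal L(E+i).
\]
For real $x$ we have the elementary bound
\[
\Big|\pi\mathbf 1(x\le E)+\Im\log(x-z_0)+\eta\Re\frac1{x-z_0}\Big|\lesssim\eta\Im\frac1{x-z_0}.
\]
Integrating it against the eigenvalues and against $N\rho$ shows that, on $\Omega$,
\begin{equation}\label{smooth}
\pi\Big(\mathcal N_S(E)-N\rho\big((-\infty,E]\big)\Big)=-F_S+O(K\sqrt N).
\end{equation}

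\subsection{The covariance kernel}
Define
\[
a(x):=\Im\frac1{x-z_0}-\Im\frac1{x-E-i},\qquad \psi(x):=\Re\int_\eta^1\frac{dy}{D(z)(x-z)} .
\]
Then $\nabla F_S=2X_Sa(W_S)$, and \eqref{mp} gives
\begin{equation}\label{psi}
\psi(x)=\frac{\ell(x)}{2\pi E\rho(E)}+O(1),\qquad \ell(x):=\max\Big\{\log\frac1{|x-z_0|},0\Big\}.
\end{equation}
Put $V_S:=N^{-1}X_S\psi(W_S)$. Dividing \eqref{loop} by $ND$ and integrating over $y$, we find
\begin{equation}\label{div}
F_S=\mathfrak d(V_S)+\mathcal R_S,\qquad |\mathcal R_S|\lesssim\int_\eta^1\Big(\frac1{y^2}+\frac1y\Big)dy\lesssim\sqrt N\quad\text{on }\Omega .
\end{equation}
The covariance kernel is now $\Gamma(S,T):=\langle\nabla F_S,V_T\rangle$. Both $\mathcal R_S$ and $\Gamma(S,T)$ are deterministically bounded by $N^C$.

\begin{lemma}\label{kernel}
\emph{(i)} On $\Omega$, for large $N$ and all $S\in\cS$, we have $\Gamma(S,S)=\big(\frac12+O(K^{-1})\big)\log N$.

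\emph{(ii)} Fix small $\delta,\omega>0$. For large $N$, with probability at least $1-e^{-N}$, all pairs with $|T\setminus S|\ge\delta N$ satisfy
\[
|\Gamma(S,T)|\lesssim\log(1/\omega)+\sqrt{\omega/\delta}\,\log N .
\]
\end{lemma}

\begin{proof}
(i) We have $\Gamma(S,S)=\frac2N\sum_j\lambda_ja(\lambda_j)\psi(\lambda_j)$. By \eqref{number} and a dyadic decomposition,
\[
\frac1N\sum_j\big(|a(\lambda_j)|+\ell(\lambda_j)\big)\lesssim1,\qquad
\frac1N\sum_j\frac{\eta}{|\lambda_j-z_0|^2}\log\frac{|\lambda_j-z_0|}{\eta}\lesssim1 .
\]
Since $0\le\log(1/\eta)-\ell(x)\le\log(|x-z_0|/\eta)$, it follows from \eqref{psi} that
\[
\Gamma(S,S)=\frac{\Im(z_0s(z_0))}{\pi E\rho(E)}\log\frac1\eta+O(1).
\]
Now use $s(z_0)=m(z_0)+O(K^{-1})$ and \eqref{mp}.

(ii) Put $\widehat W_S:=X_SX_S^T$ and $Y:=X_{S\cap T}X_{S\cap T}^T$. Then
\[
\Gamma(S,T)=\frac2N\Tr\big[a(\widehat W_S)\,Y\,\psi(\widehat W_T)\big].
\]
On $\Omega$ we have $\|Y\|\lesssim1$ and $\Tr|a(\widehat W_S)|\lesssim N$. Let $z':=E+i\omega$. Outside $[E-\omega,E+\omega]$ we have $|\psi|\lesssim\log(1/\omega)$, while inside $\psi(x)^2\lesssim(\log N)^2\,\omega\Im(x-z')^{-1}$. We split $\psi$ accordingly and apply the Cauchy--Schwarz inequality to the second part. This gives
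\begin{equation}\label{off}
|\Gamma(S,T)|\lesssim\log(1/\omega)+\Big(\frac\omega N\Im\Tr BG\Big)^{1/2}\log N,
\end{equation}
where $G:=(\widehat W_T-z')^{-1}$ and $B:=Y|a(\widehat W_S)|Y\ge0$. The matrix $B$ depends only on $X_S$. On $\Omega$ it satisfies $\Tr B\lesssim N$ and $\|B\|_{\HS}^2\lesssim N/\eta\le N^{3/2}$.

Let $\E_S$ be the expectation given $X_S$. As a function of $X_{T\setminus S}$, $\Tr BG$ is Lipschitz with constant $C_\omega\|B\|_{\HS}$. By Gaussian concentration and a union bound, on an event $\Omega'\subset\Omega$ of probability at least $1-e^{-N}$, all pairs satisfy
\begin{equation}\label{conc}
\Tr BG=\Tr B\,\E_SG+o(N),\qquad N^{-1}\Tr G=\hat s+o(1),
\end{equation}
where $\hat s:=N^{-1}\E_S\Tr G$.

It remains to bound $\E_SG$. For $\nu\in T\setminus S$, let $\mathbf x_\nu$ be the corresponding column of $X$, and let $G^{(\nu)}$ be the resolvent without this column. The rank-one perturbation formula gives
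\[
I=(Y-z')G+\sum_{\nu\in T\setminus S}\frac{\mathbf x_\nu\mathbf x_\nu^TG^{(\nu)}}{1+\mathbf x_\nu^TG^{(\nu)}\mathbf x_\nu}.
\]
The denominators, and also $1+\hat s$, have modulus at least $\omega/|z'|$. Conditionally on $X_S$, each denominator equals $1+\hat s+O_\omega(N^{-1/2})$ in $L^2$. For unit vectors $\mathbf u,\mathbf v$, the quantities $\mathbf u^T\mathbf x_\nu\mathbf x_\nu^TG^{(\nu)}\mathbf v$ and $\mathbf u^T(G-G^{(\nu)})\mathbf v$ are $O_\omega(N^{-1})$ in $L^2$. Taking $\E_S$, we obtain in operator norm
\[
\Big(Y-z'+\frac{\kappa}{1+\hat s}\Big)\E_SG=I+O_\omega(N^{-1/2}),\qquad \kappa:=\frac{|T\setminus S|}N\ge\delta .
\]
On $\Omega'$, Lemma \ref{local} and \eqref{conc} give $\hat s=m(z')+(\alpha-\phi)/z'+o(1)$. For small $\omega$ this implies $|\hat s|\lesssim1$ and $\Im\hat s\ge c$. Hence $\Im(z'-\kappa/(1+\hat s))\ge c\delta$, and $\|\E_SG\|\lesssim1/\delta$. By \eqref{conc} we get $\Im\Tr BG\lesssim N/\delta$, and \eqref{off} proves the claim.
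\end{proof}

\subsection{Conclusion of the proof}
Write $\mathsf h:=\Ent(\alpha)$, $\sigma^2:=\frac12\log N$ and $\mathsf m:=\sqrt{\mathsf hN\log N}$. Fix $0<\epsilon<1$ and take $K$ so large that $\Gamma(S,S)\le(1+\epsilon)\sigma^2$ on $\Omega$.

\emph{Upper bound.} Let $\theta_0:=\mathsf m/\sigma^2$ and $J(\theta):=\E\exp(\theta\min(F_S,2\mathsf m))$. For $0\le\theta\le\theta_0$ the exponent is at most $4\mathsf hN<3N$. By \eqref{div} and \eqref{ibp},
\[
J'(\theta)\le\E\big[F_Se^{\theta\min(F_S,2\mathsf m)}\big]\le\big((1+\epsilon)\theta\sigma^2+C\sqrt N\big)J(\theta)+N^Ce^{-N},
\]
where the last term accounts for $\Omega^c$. Gr\"onwall's inequality gives $J(\theta_0)\le e^{(1+\epsilon)\mathsf hN+o(N)}$. Since $\theta_0\mathsf m=2\mathsf hN$, we conclude that
\[
\mathbb P\big(F_S>(1+\epsilon)\mathsf m\big)\le e^{-(1+\epsilon)\mathsf hN+o(N)}.
\]
As $|\cS|\le e^{\mathsf hN}$, we have $\max_SF_S\le(1+\epsilon)\mathsf m$ outside an event of exponentially small probability.

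\emph{Lower bound.} Choose a maximal family $\mathcal C\subset\cS$ whose distinct members satisfy $|T\setminus S|\ge\delta N$. By maximality, $\log|\mathcal C|\ge N(\mathsf h-2\Ent(\delta))-o(N)$. Let $(Z_S)_{S\in\mathcal C}$ be \emph{independent} centered Gaussians of variance $\sigma^2$, and interpolate as in \eqref{der} with $\mathcal A=\mathcal C$ and $b=0$. By \eqref{ibp},
\[
\E\sum_Tw_T\,\mathfrak d(V_T)=\theta\sqrt t\;\E\sum_{S,T}w_Sw_T\big(\Gamma(T,T)-\Gamma(S,T)\big).
\]
Together with \eqref{div} and \eqref{gibp}, this gives
\[
|\E\Phi_\theta(F)-\E\Phi_\theta(Z)|\le\theta\,\E\max_{S,T\in\mathcal C}|\Gamma(S,T)-\sigma^2\mathbf 1(S=T)|+\E\max_S|\mathcal R_S| .
\]
Take $\theta=\beta\sqrt{N/\log N}$. We use Lemma \ref{kernel}, the bound $0\le\Phi_\theta-\Phi_\infty\le N/\theta$, and $\E\max_SZ_S=(1+o(1))\sigma\sqrt{2\log|\mathcal C|}$. The result is
\[
\frac{\E\max_SF_S}{\sqrt{N\log N}}\ge\sqrt{\mathsf h-2\Ent(\delta)}-\frac1\beta-C\beta\Big(\frac1K+\sqrt{\frac\omega\delta}\Big)-o(1).
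\]
Choose $\delta$ small, then $\beta$ large, and then $\omega$ small and $K$ large. This gives $\E\max_SF_S\ge(1-\epsilon)\mathsf m$ for large $N$.

Both bounds hold equally for $-F_S$, since replacing $(F_S,V_S)$ by $(-F_S,-V_S)$ does not change $\Gamma$. By \eqref{smooth} they pass to the counting function, which does not depend on $K$ and is bounded by $N$. So $\pi/\mathsf m$ times the maximum in Theorem \ref{count} has expectation at least $1-o(1)$. It is polynomially bounded, and for every $\epsilon>0$ it exceeds $1+\epsilon$ with exponentially small probability. By Markov's inequality it converges to $1$ in probability. \qed

\appendix

\section{Proof of Lemma \ref{stab}}\label{app}

We linearize. For $e=(i,\mu)\in A$, let $J_e$ be the symmetric $(M+N)\times(M+N)$ matrix with ones in positions $(i,\mu)$ and $(\mu,i)$ and zeros elsewhere, where $\mu$ indexes the second block. For $e\notin A$ put $J_e:=0$. Let
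\[
\mathcal H:=N^{-1/2}\sum_ex_eJ_e,\qquad g(t):=\tfrac12f(t^2)=\int\hat g(s)e^{ist}ds,\qquad U_s:=e^{is\mathcal H}.
\]
Then $F_A-\Tr g(\mathcal H)$ is deterministic, and $\hat g$ decays faster than any power. By Duhamel's formula, $\partial_e^kU_s$ is $(is)^kN^{-k/2}$ times an average of products
\begin{equation}\label{duh}
U_{s_0}J_eU_{s_1}\cdots J_eU_{s_k}.
\end{equation}
These products have trace norm at most $2$, which proves $|\partial_e^kF_A|\lesssim N^{-k/2}$. Moreover,
\begin{equation}\label{v12}
\begin{split}
v_e^{(1)}&=N^{-1/2}\Tr J_eg'(\mathcal H),\\
v_e^{(2)}&=-\int s^2\hat g(s)\int_0^1\mathfrak b(U_{\tau s},U_{(1-\tau)s})_e\,d\tau\,ds,
\end{split}
\end{equation}
where $\mathfrak b(U,U')_e:=N^{-1}\Tr J_eUJ_eU'$. Each $\mathfrak b(U,U')_e$ is $N^{-1}$ times a sum of four products of entries, such as $U_{ii}U'_{\mu\mu}$ and $U_{i\mu}U'_{i\mu}$. Therefore
\begin{equation}\label{bil}
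\|\mathfrak b(U,U')\|_2\lesssim N^{-1}\|U\|_{\HS}\|U'\|_{\HS}.
\end{equation}
Since $\|U_s\|_{\HS}\lesssim\sqrt N$, we get $\|v\|_2\lesssim1$ for both vectors.

Let $x^\circ$ be $x$ with its $e$-th entry set to zero. Then
\[
F_A(x)-F_A(x^\circ)=x_e\partial_eF_A(x^\circ)+O(x_e^2/N),\qquad \partial_eF_A(x^\circ)=\partial_eF_A(x)+O(|x_e|/N).
\]
As $x_e$ is independent of $x^\circ$, the Efron--Stein inequality gives
\[
\Var F_A\le\sum_e\E\big(F_A(x)-F_A(x^\circ)\big)^2\lesssim1 .
\]
For general $f$ the right-hand side is a constant times the square of $\int(1+s^2)|\hat g(s)|\,ds\lesssim\|f\|_{C^4}$. This proves (i).

Now assume $|x_e|\le L$. By \eqref{duh},
\begin{equation}\label{Udiff}
\|U_s-U_s^e\|_{\HS}\lesssim L|s|N^{-1/2}.
\end{equation}
Let $\|B\|_{\HS}\le1$ and $\chi:=\Tr BU_s$. By \eqref{duh}, $\partial_e\chi$ is an average of terms $isN^{-1/2}\Tr J_eB'$, where $B'$ does not depend on $e$ and $\|B'\|_{\HS}\le1$. Similarly, $|\partial_e^2\chi|$ is bounded by an average of terms $Cs^2N^{-1}\sum_{j,k\in\{i,\mu\}}|B'_{jk}|$. Hence
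\[
\sum_e|\partial_e\chi|^2\lesssim\frac{s^2}N,\qquad \sum_e|\partial_e^2\chi|^2\lesssim\frac{s^4}N,\qquad |\partial_e^3\chi|\lesssim\frac{|s|^3}{N^{3/2}} .
\]
Taylor's formula then gives, for any $B$,
\begin{equation}\label{Ulin}
\sum_e|\Tr B(U_s-U_s^e)|^2\lesssim L^6(1+|s|)^6N^{-1}\|B\|_{\HS}^2 .
\end{equation}
For $v^{(1)}$, the last two bounds in \eqref{s1} follow directly from \eqref{v12}, \eqref{Udiff} and \eqref{Ulin}.

For $v^{(2)}$, write
\[
\mathfrak b(U,U')-\mathfrak b(U^e,U'^e)=\mathfrak b(U-U^e,U')+\mathfrak b(U,U'-U'^e)-\mathfrak b(U-U^e,U'-U'^e).
\]
By \eqref{bil} and \eqref{Udiff}, up to powers of $1+|s|$, the left-hand side has $\ell^2$ norm $O(L/N)$ and the last term has $\ell^2$ norm $O(L^2N^{-2})$. Again by \eqref{bil}, pairing the first term with $u$ gives $\Tr B(U-U^e)$, where $B$ does not depend on $e$ and $\|B\|_{\HS}\lesssim N^{-1/2}\|u\|_2$. The second term has the same form. Applying \eqref{Ulin} completes the proof of \eqref{s1}.

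For $v^{(2)}$, the bound \eqref{s2} is immediate from $|v^{(2)}_e|\lesssim1/N$. Let $v=v^{(1)}$. By exchangeability of rows and of columns, $\E v$ is constant on $A$. Viewed as a matrix it thus has rank at most one, and by \eqref{v12} its operator norm is $O(N^{-1/2})$. So $\|\E v\|_4\le\|\E v\|_2\lesssim N^{-1/2}$. Next, \eqref{s1} and \eqref{bblm} with $p=4$ give $\|v_e-\E v_e\|_{L^4}\lesssim L^3/N$. Summing over $e$, we obtain $\E\|v\|_4\lesssim L^3N^{-1/2}$.

Finally, choose $u$ with $\|u\|_{4/3}=1$ and $\langle u,v\rangle=\|v\|_4$. Then $\|u\|_2\le1$ and $\|v\|_4-\|v^e\|_4\le\langle u,v-v^e\rangle$. By \eqref{s1} and \eqref{bblm} with $p=2N$, the positive part of $\|v\|_4-\E\|v\|_4$ has $L^{2N}$ norm $O(L^3N^{-1/2})$. This proves \eqref{s2}. \qed

\begin{thebibliography}{99}
\bibitem{BS} Z. D. Bai and J. W. Silverstein, \emph{CLT for linear spectral statistics of large-dimensional sample covariance matrices}, Ann. Probab. 32 (2004).
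\bibitem{BEKYY} A. Bloemendal, L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{Isotropic local laws for sample covariance and generalized Wigner matrices}, Electron. J. Probab. 19 (2014).
\bibitem{Bor} A. Borodin, \emph{CLT for spectra of submatrices of Wigner random matrices}, Mosc. Math. J. 14 (2014).
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. 33 (2005).
\bibitem{BLZ} P. Bourgade, P. Lopatto and O. Zeitouni, \emph{Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices}, Geom. Funct. Anal. 35 (2025).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).
\bibitem{CJL} T. T. Cai, T. Jiang and X. Li, \emph{Asymptotic analysis for extreme eigenvalues of principal minors of random matrices}, Ann. Appl. Probab. 31 (2021).
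\bibitem{Cha05} S. Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, arXiv:math/0510424.
\bibitem{Cha08} S. Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. 36 (2008).
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, \emph{On the free energy of vector spin glasses with non-convex interactions}, Probab. Math. Phys. 6 (2025).
\bibitem{CD} Z. Chen and J. J. Dongarra, \emph{Condition numbers of Gaussian random matrices}, SIAM J. Matrix Anal. Appl. 27 (2005).
\bibitem{CE} G. Cipolloni and L. Erd\H{o}s, \emph{Fluctuations for differences of linear eigenvalue statistics for sample covariance matrices}, Random Matrices Theory Appl. 9 (2020).
\bibitem{CEK} G. Cipolloni, L. Erd\H{o}s and O. Kolupaiev, \emph{The non-Hermitian minor process}, arXiv:2605.21265.
\bibitem{Der} B. Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys. Rev. B 24 (1981).
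\bibitem{DJPY} Z. Dong, T. Jiang, T. Pham and J. Yao, \emph{Extreme principal minors of Wishart and deformed GOE matrices}, arXiv:2608.13154.
\bibitem{DP} I. Dumitriu and E. Paquette, \emph{Spectra of overlapping Wishart matrices and the Gaussian free field}, Random Matrices Theory Appl. 7 (2018).
\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder, \emph{Fluctuations of rectangular Young diagrams of interlacing Wigner eigenvalues}, Int. Math. Res. Not. (2018).
\bibitem{Gue} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. 233 (2003).
\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Concentration of the spectral measure for large matrices}, Electron. Comm. Probab. 5 (2000).
\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).
\bibitem{LLW} G. Lambert, M. Ledoux and C. Webb, \emph{Quantitative normal approximation of linear statistics of $\beta$-ensembles}, Ann. Probab. 47 (2019).
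\bibitem{LS} B. Landon and P. Sosoe, \emph{Almost-optimal bulk regularity conditions in the CLT for Wigner matrices}, arXiv:2204.03419.
\bibitem{LP} A. Lytova and L. Pastur, \emph{Central limit theorem for linear eigenvalue statistics of random matrices with independent entries}, Ann. Probab. 37 (2009).
\bibitem{NPV} I. Nourdin, G. Peccati and F. Viens, \emph{Comparison inequalities on Wiener space}, Stochastic Process. Appl. 124 (2014).
\bibitem{Pan} D. Panchenko, \emph{Free energy in the mixed $p$-spin models with vector spins}, Ann. Probab. 46 (2018).
\bibitem{Puk} F. Pukelsheim, \emph{Optimal Design of Experiments}, Wiley, 1993.
\bibitem{Rou} P. J. Rousseeuw, \emph{Multivariate estimation with high breakdown point}, in Mathematical Statistics and Applications, Vol. B, Reidel, 1985.
\bibitem{Tal} M. Talagrand, \emph{The Parisi formula}, Ann. of Math. 163 (2006).
\end{thebibliography}

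\end{document}
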